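\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\T{{\mathbb{T}}}
\def\Z{{\mathbb{Z}}}
\def\D{{\mathbb{D}}}
\def\E{{\mathbb{E}}}
\def\eps{\varepsilon}
\def\d{\,{\mathrm{d}}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Uncertainty principles for scattering transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Benedicks--Amrein--Berthier theorem to the nonlinear Fourier transforms of
one-dimensional scattering theory: a nonzero potential and its reflection coefficient cannot both
vanish outside sets of finite measure. This holds, with no smallness assumption, for the focusing
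and defocusing Zakharov--Shabat systems and for the Schr\"odinger operator. In the defocusing case
we also prove a nonlinear version of Nazarov's inequality. Its constant does not depend on the size
of the potential and is optimal up to a logarithm in the exponent. The proof rests on a linear
inequality of Nazarov type in which one of the two sets may contain a half-line.
\end{abstract}

\maketitle

\section{Introduction}

A function and its Fourier transform cannot both live on small sets. When ``small'' means ``of
finite measure'', this is a theorem of Benedicks \cite{Be} and of Amrein and Berthier \cite{AB}.
Nazarov \cite{Na} found its quantitative form on the line:
\begin{equation}\label{eq:naz}
\norm{f}_2^2\leq Ce^{C|S||\Sigma|}\Bigl(\norm{f}_{L^2(S^c)}^2+\|\widehat f\|_{L^2(\Sigma^c)}^2\Bigr).
\end{equation}
We refer to the book \cite{HJ} for this circle of ideas.

In scattering theory, and for integrable equations such as the cubic Schr\"odinger and
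Korteweg--de Vries equations, the part of the Fourier transform is played by the map sending a
potential to its reflection coefficient. This map is known as the nonlinear Fourier transform, and
it is a general programme to decide which theorems of Fourier analysis survive for it
({\it see} \cite{MTT,TT} and the lectures \cite{Po}). The problem we address is whether the
uncertainty principle for sets of finite measure is one of them.

We first describe the transforms. Let $\sigma=\pm1$ and $q\in L^1(\R)\cap L^2(\R)$. For $\xi\in\R$,
solve the Zakharov--Shabat system
\begin{equation}\label{eq:zs}
\partial_xY=Y\begin{pmatrix}0&q(x)e^{-2\pi ix\xi}\\ \sigma\overline{q(x)}e^{2\pi ix\xi}&0\end{pmatrix},
\qquad Y(-\infty,\xi)=I,
\end{equation}
and write
$$
Y(+\infty,\xi)=\begin{pmatrix}a(\xi)&b(\xi)\\ \sigma\overline{b(\xi)}&\overline{a(\xi)}\end{pmatrix},
\qquad |a|^2-\sigma|b|^2=1.
$$
The pair $(a,b)$ is the nonlinear Fourier transform of $q$, and $b/a$ is the reflection coefficient.
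To first order in $q$ one has $b=\widehat q$. The system is called defocusing if $\sigma=1$ and
focusing if $\sigma=-1$. In the defocusing case there is a nonlinear Plancherel identity
\cite{FT,MTT},
\begin{equation}\label{eq:planch}
\int_\R\log|a(\xi)|^2\d\xi=\int_\R|q(x)|^2\d x.
\end{equation}

Similarly, let $V$ be real with $\int(1+|x|)|V(x)|\d x<\infty$. For real $k\neq0$, the solution of
$-u''+Vu=k^2u$ that behaves like $e^{-ikx}$ at $-\infty$ behaves like
$\bigl(e^{-ikx}+R(k)e^{ikx}\bigr)/T(k)$ at $+\infty$. Here $R$ is the reflection coefficient.

If the potential vanishes on a half-line, then $b$ and $R$ are boundary values of functions of
bounded type in a half-plane. They are thus determined by their values on any set of positive
measure. Analyticity of this kind underlies uniqueness theorems in inverse scattering \cite{GS}
and unique continuation for integrable equations \cite{Zh}. These are the closest earlier results
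that we know of. They give nothing for a general set of finite measure, which may be dense in $\R$.
The linear proofs do not carry over either. That of Amrein and Berthier uses the vector space
spanned by translates of a counterexample, and those of Benedicks and Nazarov use the Poisson
summation formula. Our first result solves the problem.

\medskip

\noindent{\bf Theorem A.}\\
{\sl Let $S,\Sigma\subset\R$ be sets of finite measure.
\begin{enumerate}
\item Let $\sigma=\pm1$ and $q\in L^1(\R)\cap L^2(\R)$. If $q=0$ on $\R_+\setminus S$ and $b=0$ on
$\Sigma^c$, then $q=0$.
\item Let $V$ be real with $\int(1+|x|)|V(x)|\d x<\infty$. If $V=0$ on $\R_+\setminus S$ and $R=0$
on $\Sigma^c$, then $V=0$.
\end{enumerate}}

\medskip

Nothing is assumed here about the support of the potential in $\R_-$, nor about bound states.

The next question is stability: how much of the integral \eqref{eq:planch} must lie outside
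$\Sigma$? Since the transform is not homogeneous, the answer could a priori depend on the size of
$q$. Our main result shows that it does not.

\medskip

\noindent{\bf Theorem B.}\\
{\sl Let $\sigma=1$. There is an absolute constant $C$ such that, if $0<|S|,|\Sigma|<\infty$ and
$N=|S||\Sigma|$, then every $q\in L^1(\R)\cap L^2(\R)$ satisfies
$$
\norm{q}_2^2\leq(2+N)^{C(1+N)}\left(\norm{q}_{L^2(S^c)}^2+\frac1{|S|}\norm{q}_{L^1(S^c)}^2
+\int_{\Sigma^c}\log|a(\xi)|^2\d\xi\right).
$$}

\medskip

The constant must be at least exponential in $N$, and there is no such uniform inequality in the
focusing case ({\it see} Remark \ref{rem:sharp}). Theorem B differs from \eqref{eq:naz} in two
respects: the exponent is $N\log N$ instead of $N$, and the part of $q$ outside $S$ is measured in
$L^1$ as well as in $L^2$. We do not know whether either difference can be removed.

To prove Theorem B we cut the potential at a point beyond which it is very small. The right part
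then scatters almost linearly. The left part is fully nonlinear, and all we retain about it is that
its reflection coefficient is the Fourier transform of a function carried by a half-line. This
leads to the following linear inequality.

\medskip

\noindent{\bf Theorem C.}\\
{\sl Let $0<|S|,|\Sigma|<\infty$, $N=|S||\Sigma|$ and $K(N)=18(1+384N)^{64N+1}$. If $f\in L^2(\R)$
vanishes on $\R_+\setminus S$, then
$$
\norm{f}_{L^2(\R_+)}^2\leq K(N)\norm{f}_2\,\|\widehat f\|_{L^2(\Sigma^c)}.
$$}

\medskip

Section 2 contains a local uncertainty inequality and the uniqueness criterion behind Theorem A.
Theorem C is proved in Section 3. In Section 4 we apply these linear results to the scattering
transforms.

\subsection*{Notation}
All sets are measurable, and equalities between functions hold almost everywhere. We write $|S|$,
$\chi_S$ and $S^c$ for the Lebesgue measure, the indicator function and the complement of $S$, and
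$\R_+=(0,\infty)$, $\R_-=(-\infty,0)$. The Fourier transform is
$\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\d x$. With this convention, the Hardy space $H^2(\C_+)$ of
the upper half-plane consists of the functions $\widehat h$ with $h\in L^2(\R_-)$. The unit circle
$\T=\partial\D$ carries the normalized Lebesgue measure $m$, and
$$
M(G)=\exp\int_\T\log|G|\d m
$$
is the geometric mean of a function $G$ on $\T$.

\section{A local uncertainty inequality}

We begin by showing that a function with spectrum of finite measure is almost controlled, at each
point, by its norm to the right of that point. The proof uses a quenching function of the kind
that appears in the Carleman--Goluzin--Krylov formula \cite{GK}.

\begin{lemma}\label{lem:local}
Let $|\Sigma|<\infty$ and let $f\in L^2(\R)$ satisfy $\widehat f=0$ on $\Sigma^c$, so that $f$ may be
taken continuous. Then, for all $t\in\R$ and $\tau>0$,
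$$
|f(t)|\leq|\Sigma|^{1/2}\Bigl(\sqrt{2\tau}\,\norm{f}_{L^2(t,\infty)}+e^{-\tau}\norm{f}_2\Bigr).
$$
\end{lemma}

\begin{proof}
After a translation, $t=0$. For $z\in\C_+$ put
$$
\Phi(z)=\frac1{i\pi}\int_\Sigma\frac{\d s}{s-z},\qquad \varphi(z)=1-e^{-\tau\Phi(z)}.
$$
Then $\Phi\in H^2(\C_+)$ and $\Re\Phi$ is the Poisson integral of $\chi_\Sigma$. As $\Re\Phi\geq0$, we
have $|\varphi|\leq\tau|\Phi|$, so that $\varphi=\widehat h$ for some $h\in L^2(\R_-)$. We also have
$|1-\varphi|\leq1$, that is, $|\varphi|^2\leq2\Re\varphi$. Now $\pi y\Phi(iy)\to|\Sigma|$ as
$y\to\infty$. The Poisson formula and monotone convergence thus give
$$
\norm{h}_2^2\leq2\int_\R\Re\varphi(\xi)\d\xi=2\lim_{y\to\infty}\pi y\,\Re\varphi(iy)=2\tau|\Sigma|.
$$
Finally,
$$
f(0)=\int_\R\widehat f\,\widehat h\d\xi+\int_\Sigma\widehat f\,e^{-\tau\Phi}\d\xi
=\int_0^\infty f(x)h(-x)\d x+\int_\Sigma\widehat f\,e^{-\tau\Phi}\d\xi.
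$$
Since $|e^{-\tau\Phi}|=e^{-\tau}$ on $\Sigma$, we conclude with the Cauchy--Schwarz inequality.
\end{proof}

For $q=f$, the next statement gives back Benedicks' theorem on the line. What matters for us is
that $f$ may differ from $q$ by a term of Volterra type, of any size.

\begin{proposition}\label{prop:volterra}
Let $f$ be as in Lemma \ref{lem:local}. Let $t_0\in\R$ and let $q\in L^2(t_0,\infty)$ vanish outside
a set $S$ of finite measure. Assume that, for some constant $A$ and almost every $t>t_0$,
\begin{equation}\label{eq:volterra}
\norm{f}_{L^2(t,\infty)}\leq A\norm{q}_{L^2(t,\infty)},\qquad
|q(t)|\leq|f(t)|+A\norm{q}_{L^2(t,\infty)}.
\end{equation}
Then $q=0$ on $(t_0,\infty)$.
\end{proposition}

\begin{proof}
Let $\omega(t)=\int_t^\infty|q|^2$ and suppose that $\omega(t_0)>0$. On the interval
$J=\{t\geq t_0:\omega(t)>0\}$ define
$$
\tau(t)=\log\frac{e\,\omega(t_0)}{\omega(t)}\geq1.
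$$
This function is locally absolutely continuous, and it tends to infinity at the right end of $J$.
We apply Lemma \ref{lem:local} with $\tau=\tau(t)$ and note that
$e^{-\tau(t)}\leq(\omega(t)/\omega(t_0))^{1/2}$. Together with \eqref{eq:volterra}, this gives
$|q(t)|^2\leq A'\tau(t)\omega(t)$ for almost every $t\in J$, where $A'$ does not depend on $t$.
As $q$ vanishes outside $S$,
$$
(\log\tau)'=\frac{|q|^2}{\tau\omega}\leq A'\chi_S.
$$
Hence $\log\tau\leq A'|S|$ on $J$, a contradiction.
\end{proof}

\section{Adding a half-line to a set of finite measure}

Nazarov's proof of \eqref{eq:naz} combines random periodization with a Tur\'an lemma for
trigonometric polynomials with few terms \cite{Na}. We follow the same plan, but the periodized
function now has infinitely many terms, and only one half of its spectrum is sparse. As in
\cite{Na}, we remove the frequencies one at a time by differentiation. (For the Tur\'an--Nazarov
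inequality in terms of geometric means, {\it see} also \cite{Fr}.) To keep the other half of the
spectrum under control, each differentiation is accompanied by a small step into the disc. The
cost of one step is given by a version of Nevanlinna's lemma on the logarithmic derivative.

\begin{lemma}\label{lem:logder}
Let $H\in H^2(\D)$ with $0<\norm{H}_{L^2(\T)}\leq1$, and let $0<r<1$. Then
$$
M\bigl(H'(r\,\cdot)\bigr)\leq\frac{3}{1-r^2}\,M(H)\log\frac{e}{M(H)}.
$$
\end{lemma}

\begin{proof}
Note that $0<M(H)\leq1$. Write $H=\Theta O$ with $\Theta$ inner and $O$ outer. Then
$|H'|\leq|O|\bigl(|\Theta'|+|O'/O|\bigr)$ and $M(O(r\,\cdot))=|O(0)|=M(H)$. On the circle $|w|=r$,
the Schwarz--Pick lemma gives $|\Theta'(w)|\leq(1-r^2)^{-1}$, while
$$
\left|\frac{O'(w)}{O(w)}\right|\leq2\int_\T\frac{\bigl|\log|H(\zeta)|\bigr|}{|\zeta-w|^2}\d m(\zeta).
$$
The mean of $|\zeta-w|^{-2}$ over this circle is $(1-r^2)^{-1}$. Since $2\log^+x\leq x^2$,
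$$
\int_\T\bigl|\log|H|\bigr|\d m=2\int_\T\log^+|H|\d m-\log M(H)\leq\log\frac e{M(H)}.
$$
The mean of $|\Theta'|+|O'/O|$ over $|w|=r$ is therefore at most $3(1-r^2)^{-1}\log(e/M(H))$, and
so is its geometric mean.
\end{proof}

Here is the one-sided Tur\'an lemma. We use the convention $0^0=1$.

\begin{lemma}\label{lem:turan}
Let $G(w)=\sum_{k\in\Z}c_kw^{-k}$ belong to $L^2(\T)$, and assume that $c_k\neq0$ for at most $n$
positive integers $k$. Then, for every $E\subset\T$ with $m(E)\leq1/4$,
$$
|c_0|^2\leq9\,(12n)^{2n}\norm{G}_{L^2(\T)}\norm{G}_{L^2(\T\setminus E)}.
$$
\end{lemma}

\begin{proof}
We may assume that $c_0\neq0$, $\norm{G}_{L^2(\T)}=1$ and $m(E)=1/4$. Since $w^\ell G\in H^2(\D)$ for
large $\ell$, the number $\delta=M(G)$ lies in $(0,1]$. Put $\Lambda=10\log(e/\delta)$. We claim that
\begin{equation}\label{eq:mahler}
|c_0|\leq\delta\Lambda^n.
\end{equation}

Suppose that there are positive indices $k$ with $c_k\neq0$, and let $\ell$ be the largest one. Set
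$$
G_1(w)=\sum_{k\leq\ell}\Bigl(1-\frac k\ell\Bigr)e^{k/\ell}c_kw^{-k}.
$$
This function has constant term $c_0$, and it has one nonzero coefficient of positive index fewer
than $G$. Its norm is at most $1$, because $0\leq(1-x)e^x\leq1$ for $x\leq1$. With $H=w^\ell G$ and
$r=e^{-1/\ell}$, we have
$$
H'(rw)=\ell\,(rw)^{\ell-1}G_1(w),\qquad w\in\T.
$$
Moreover $r^{\ell-1}\geq1/e$, $\ell(1-r^2)\geq1-e^{-2}$ and $3e/(1-e^{-2})<10$. So Lemma
\ref{lem:logder} gives
$$
M(G_1)\leq\Omega\bigl(M(G)\bigr),\qquad\Omega(x)=10x\log(e/x).
$$
This step only requires the norm to be at most $1$. Repeating it, we obtain $G_1,\dots,G_p$ with
$p\leq n$, where $G_p\in H^2(\D)$ and $G_p(0)=c_0$. The function $\Omega$ increases on $(0,1]$, and
$\Omega(x)\leq\Lambda x$ on $[\delta,1]$. By induction,
$M(G_j)\leq\min(1,\delta\Lambda^j)$ for each $j$. Jensen's inequality $|G_p(0)|\leq M(G_p)$ now
proves \eqref{eq:mahler}.

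Using $y^n\leq(3n/e)^ne^{y/3}$ with $y=\log(e/\delta)$, we deduce that
$|c_0|\leq e^{1/3}(12n)^n\delta^{2/3}$. Let $B=\norm{G}_{L^2(\T\setminus E)}$. The concavity of the
logarithm, used separately on $E$ and on $\T\setminus E$, gives
$$
\delta\leq4^{1/8}\bigl(\tfrac43B^2\bigr)^{3/8}\leq2B^{3/4}.
$$
Thus $|c_0|\leq3(12n)^nB^{1/2}$.
\end{proof}

We now run the random periodization argument of \cite{Na}, which goes back to \cite{Be} in its
deterministic form.

\begin{proof}[Proof of Theorem C]
Fix a Borel representative of $f$ that vanishes at every point of $\R_+\setminus S$. Write
$f=f_1+f_2$, where $f_1(x)=\int_\Sigma\widehat f(\xi)e^{2\pi ix\xi}\d\xi$, so that
$\norm{f_2}_2=\|\widehat f\|_{L^2(\Sigma^c)}$. Let $v$ be uniformly distributed in $[v_0,2v_0]$, with
$v_0=1/(8|\Sigma|)$. For every $g\geq0$ and $x\in\R$,
\begin{equation}\label{eq:average}
\E\sum_{k\neq0}g(x+kv)=\frac1{v_0}\int_\R g(x+u)\sum_{\frac{|u|}{2v_0}\leq k\leq\frac{|u|}{v_0}}\frac1k\d u
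\leq16|\Sigma|\int_\R g(u)\d u,
\end{equation}
since the inner sum is at most $2$ for $u\neq0$.

Fix $x\in S\cap\R_+$ and define
$$
G_{x,v}(w)=\sum_{k\in\Z}f(x+kv)w^{-k},\qquad \Gamma_{x,v}(w)=\sum_{k\in\Z}f_2(x+kv)w^{-k}.
$$
By \eqref{eq:average}, both functions are in $L^2(\T)$ for almost every $v$. Let $\nu$ be the image
of the finite measure $\chi_\Sigma(\xi)\widehat f(\xi)e^{2\pi ix\xi}\d\xi$ under the map
$\xi\mapsto e^{2\pi iv\xi}$. Then $\int w^k\d\nu=f_1(x+kv)$ for all $k$, so that
$\d\nu=(G_{x,v}-\Gamma_{x,v})\d m$. It follows that $G_{x,v}=\Gamma_{x,v}$ outside the set
$E_v=\{e^{2\pi iv\xi}:\xi\in\Sigma\}$, and $m(E_v)\leq v|\Sigma|\leq1/4$.

The number of $k\geq1$ with $f(x+kv)\neq0$ is at most $\sum_{k\geq1}\chi_S(x+kv)$. By
\eqref{eq:average} and Markov's inequality, it is at most $32N$ with probability at least $1/2$.
Applying Lemma \ref{lem:turan} on this event, we get
$$
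|f(x)|^2\leq18\,(1+384N)^{64N}\,\E\Bigl[\norm{G_{x,v}}_{L^2(\T)}\norm{\Gamma_{x,v}}_{L^2(\T)}\Bigr].
$$
We integrate this over $x\in S\cap\R_+$. By \eqref{eq:average} again,
$$
\int_{S\cap\R_+}\E\norm{G_{x,v}}_{L^2(\T)}^2\d x\leq(1+16N)\norm{f}_2^2,
$$
and the same holds for $\Gamma_{x,v}$ and $f_2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Scattering transforms}

\subsection{The Zakharov--Shabat transform}

Solving \eqref{eq:zs} by iteration gives the usual multilinear series for $a$ and $b$. For real
$\xi$, the first one yields
\begin{equation}\label{eq:abound}
|a(\xi)-1|\leq\cosh\norm{q}_1-1,
\end{equation}
and the second one reads
\begin{equation}\label{eq:series}
b(\xi)=\sum_{k\geq0}\sigma^k\int_{x_0<\dots<x_{2k}}q(x_0)\overline{q(x_1)}\cdots q(x_{2k})\,
e^{-2\pi i\xi(x_0-x_1+\dots+x_{2k})}\d x.
\end{equation}
The following lemma expresses the causality of this series.

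\begin{lemma}\label{lem:causal}
Let $q\in L^1(\R)\cap L^2(\R)$. Then $b=\widehat F$, where $F\in L^1(\R)\cap L^2(\R)$ satisfies
$$
|F(u)-q(u)|\leq\int_0^\infty\kappa(y)|q(u+y)|\d y
$$
for some $\kappa\geq0$ with $\norm{\kappa}_1\leq\cosh\norm{q}_1-1$ and
$\norm{\kappa}_2\leq\norm{q}_2\sinh\norm{q}_1$.
\end{lemma}

\begin{proof}
The term $k=0$ in \eqref{eq:series} is $\widehat q$. For $k\geq1$, the alternating sum in the
exponent equals $x_{2k}-y$, where
$$
y=(x_1-x_0)+\dots+(x_{2k-1}-x_{2k-2})>0.
$$
Consider the measure $|q(x_0)\cdots q(x_{2k-1})|\d x$ on $\{x_0<\dots<x_{2k-1}\}$, and let $\kappa_k$
be the density of its image under $y$. Then the $k$-th term of \eqref{eq:series} is the Fourier
transform of a function $F_k$ with
$$
|F_k(u)|\leq\int_0^\infty\kappa_k(y)|q(u+y)|\d y.
$$
We have $\norm{\kappa_k}_1=\norm{q}_1^{2k}/(2k)!$. Further,
$$
\kappa_k(y)\leq\int_{x_1<\dots<x_{2k-1}}|q(x_1-x_2+\dots+x_{2k-1}-y)|\,|q(x_1)\cdots q(x_{2k-1})|\d x,
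$$
so that $\norm{\kappa_k}_2\leq\norm{q}_2\norm{q}_1^{2k-1}/(2k-1)!$ by Minkowski's inequality. It
remains to take $F=q+\sum_{k\geq1}F_k$ and $\kappa=\sum_{k\geq1}\kappa_k$.
\end{proof}

\begin{proof}[Proof of Theorem A (1)]
The function $F$ of Lemma \ref{lem:causal} satisfies $\widehat F=0$ on $\Sigma^c$. The Minkowski and
Cauchy--Schwarz inequalities give
$$
\norm{F}_{L^2(t,\infty)}\leq(1+\norm{\kappa}_1)\norm{q}_{L^2(t,\infty)},\qquad
|q(t)|\leq|F(t)|+\norm{\kappa}_2\norm{q}_{L^2(t,\infty)}.
$$
For every $t_0\in\R$, the set $\{t>t_0:q(t)\neq0\}$ has finite measure. By Proposition
\ref{prop:volterra}, $q=0$ on $(t_0,\infty)$, and $t_0$ is arbitrary.
\end{proof}

\subsection{Stability in the defocusing case}

Let now $\sigma=1$. We recall three standard facts ({\it see} \cite{FT,MTT}).

First, replacing $q$ by $\lambda q(\lambda\,\cdot)$, $\lambda>0$, replaces $(a,b)$ by
$(a(\cdot/\lambda),b(\cdot/\lambda))$. Translating $q$ changes neither $a$ nor $|b|$.

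Second, $a$ extends analytically to $\C_+$ and $|a|\geq1$ there. Indeed, if $(Y_{11},Y_{12})$ is the
first row of $Y$ and $\beta=Y_{12}e^{2\pi ix\xi}$, then
$\partial_x\bigl(|Y_{11}|^2-|\beta|^2\bigr)=4\pi(\Im\xi)|\beta|^2\geq0$.

Third, let $q_\pm=q\chi_{\R_\pm}$ have transforms $(a_\pm,b_\pm)$. The matrix $Y(+\infty,\xi)$ of $q$
is the product of those of $q_-$ and $q_+$. Hence $b=a_-b_++b_-\overline{a_+}$, that is,
\begin{equation}\label{eq:cut}
g:=\frac{b}{a_-\overline{a_+}}=\frac{b_-}{a_-}+\frac{b_+}{\overline{a_+}}.
\end{equation}
This splitting is familiar from layer stripping \cite{SW,TT}.

\begin{proof}[Proof of Theorem B]
All terms of the inequality scale in the same way under dilation, so we may take $|S|=1$.
Enlarging $\Sigma$, we may also assume that $N=|\Sigma|\geq1$. Let $Q=\norm{q}_2>0$, $K=K(N)$ and
$$
\eps^2=\norm{q}_{L^2(S^c)}^2+\norm{q}_{L^1(S^c)}^2+\int_{\Sigma^c}\log|a|^2\d\xi,
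\qquad \eta=\frac{Q}{600KN^2}.
$$
If $\eps>\eta/2$, then $Q\leq1200KN^2\eps$ and we are done. So assume that $\eps\leq\eta/2$.

We first bound the size of $q$. We have $\norm{q}_1\leq Q+\eps\leq2Q$, hence $\log|a|^2\leq4Q$ by
\eqref{eq:abound}. Then \eqref{eq:planch} gives $Q^2\leq4NQ+Q^2/4$, so $Q\leq6N$. Consequently
\begin{equation}\label{eq:eta}
\eta\leq\frac1{100},\qquad 4KQ\eta\leq\frac14.
\end{equation}
Since $\eta<Q$, we may translate $q$ and $S$ so that $\norm{q_+}_2=\eta$.

The right part scatters almost linearly. Indeed $\norm{q_+}_1\leq\eta+\eps\leq3\eta/2$, so that
$\cosh\norm{q_+}_1-1\leq2\eta^2$. Lemma \ref{lem:causal} and \eqref{eq:abound} give
$\|b_+-\widehat{q_+}\|_2\leq2\eta^3$ and $|a_+-1|\leq2\eta^2$. As $|a_+|\geq1$, we obtain
\begin{equation}\label{eq:right}
\norm{\frac{b_+}{\overline{a_+}}-\widehat{q_+}}_2\leq4\eta^3.
\end{equation}

For the left part, Lemma \ref{lem:causal} shows that $b_-$ is the Fourier transform of a function in
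$L^2(\R_-)$. Since $1/a_-$ is bounded and analytic in $\C_+$, we have $b_-/a_-=\widehat h$ with
$h\in L^2(\R_-)$. By \eqref{eq:planch},
$$
\norm{h}_2^2=\int_\R\bigl(1-|a_-|^{-2}\bigr)\d\xi\leq\int_\R\log|a_-|^2\d\xi=\norm{q_-}_2^2.
$$

Now let $f=h+q_+\chi_S$. This function vanishes on $\R_+\setminus S$, and
$$
\norm{f}_2\leq Q,\qquad\norm{f}_{L^2(\R_+)}^2\geq\eta^2-\eps^2\geq\tfrac34\eta^2.
$$
The two expressions for $g$ in \eqref{eq:cut} show that
$$
|g|^2\leq\min(|b|^2,4)\leq3\log(1+|b|^2)=3\log|a|^2,
$$
so $\norm{g}_{L^2(\Sigma^c)}\leq2\eps$. Since
$$
\widehat f=g-\left(\frac{b_+}{\overline{a_+}}-\widehat{q_+}\right)-\widehat{q_+\chi_{S^c}},
$$
it follows from \eqref{eq:right} that $\|\widehat f\|_{L^2(\Sigma^c)}\leq3\eps+4\eta^3$. Theorem C and
\eqref{eq:eta} then give
$$
\tfrac34\eta^2\leq KQ\,(3\eps+4\eta^3)\leq3KQ\eps+\tfrac14\eta^2.
$$
Thus $\eta^2\leq6KQ\eps$, which means that $Q\leq6\cdot600^2K^3N^4\eps$. This is the desired estimate.
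\end{proof}

As a consequence, a nonzero potential and its transform cannot both have very small level sets,
wherever these sets are located.

\begin{corollary}
Let $\sigma=1$, $q\in L^1(\R)\cap L^2(\R)$, $A>0$ and $\alpha,\gamma\geq0$ with $\alpha+\gamma<1$. If
$$
\bigl|\{|q|>e^{-s}\}\bigr|\leq As^\alpha\quad\mbox{and}\quad\bigl|\{|b|>e^{-s}\}\bigr|\leq As^\gamma
$$
for all $s\geq1$, then $q=0$.
\end{corollary}

\begin{proof}
Apply Theorem B to sets $S$ and $\Sigma$ of measures $As^\alpha$ and $As^\gamma$ that contain these
level sets. Since $\log|a|^2\leq|b|^2$, summing over the levels $e^{-s-j}$, $j\geq0$, shows that the
bracket in Theorem B is $O(s^2e^{-2s})$. The constant in front of it is $e^{o(s)}$. Let $s\to\infty$.
\end{proof}

\begin{remark}\label{rem:sharp}
Take $S=\Sigma=[-L,L]$ with $L\geq1$, and $q=\lambda e^{-\pi x^2}\chi_S$. By Lemma \ref{lem:causal},
$\norm{b-\widehat q}_2=O(\lambda^3)$ as $\lambda\to0$, while
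$\norm{\widehat q}_{L^2(\Sigma^c)}=O(\lambda e^{-\pi L^2})$. So the constant in Theorem B cannot be
smaller than $ce^{\pi N/2}$, where $c>0$ is absolute.

In the focusing case, the soliton $1/\cosh x$ has $b=0$. Let $q$ be its restriction to $S=[-L,L]$.
By Lemma \ref{lem:causal}, the coefficients $b$ of the two discarded tails have $L^2$ norm
$O(e^{-L})$. The three transfer matrices are unitary and their product is diagonal, so the
coefficient $b$ of $q$ also has norm $O(e^{-L})$. Taking $|\Sigma|=1/L$, we see that $\norm{q}_2$ is
not bounded by $\norm{b}_{L^2(\Sigma^c)}$ times any function of $|S||\Sigma|$.
\end{remark}

\subsection{The Schr\"odinger operator}

Let $V$ be real with $\int(1+|x|)|V(x)|\d x<\infty$, and write the Jost solution at $-\infty$ as
$e^{-ikx}\psi(x,k)$. We need the following facts from \cite[Section 2]{DT}. The function
$\psi(x,\cdot)$ is analytic in $\C_+$ and continuous up to the real axis. It satisfies
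\begin{equation}\label{eq:jost}
\psi(x,k)=1+\int_{-\infty}^x\frac{e^{2ik(x-s)}-1}{2ik}V(s)\psi(s,k)\d s,\qquad
|\psi(x,k)-1|\leq C_V\frac{1+|x|}{1+|k|},
\end{equation}
and, for real $k\neq0$,
\begin{equation}\label{eq:refl}
2ik\,\frac{R(k)}{T(k)}=\int_\R e^{-2ikx}V(x)\psi(x,k)\d x.
\end{equation}
Here and below, $C_V$ denotes constants depending only on $V$.

The bound in \eqref{eq:jost} is not uniform in $x$, because of the low frequencies. We repair this
with the factor $k/(k+i)$, which preserves both analyticity and supports.

\begin{lemma}\label{lem:kernel}
There is a kernel $B$ with $\norm{B(x,\cdot)}_{L^2(\R_+)}+\norm{B(x,\cdot)}_{L^\infty(\R_+)}\leq C_V$
for all $x\in\R$, such that
$$
\frac{k}{k+i}\,\psi(x,k)=1+\int_0^\infty B(x,y)e^{2iky}\d y
$$
in the sense of $L^2$ Fourier transforms. The left-hand side is bounded by $C_V$.
\end{lemma}

\begin{proof}
We have
$$
\frac{k}{k+i}\,\psi(x,k)-1=\frac{-i+k\bigl(\psi(x,k)-1\bigr)}{k+i}.
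$$
Write $\psi=1+(\psi-1)$ under the integral in \eqref{eq:jost}. The numerator then takes the form
$$
\int_{[0,\infty)}e^{2iky}\d\mu_x(y)+\rho(x,k),
$$
where $\mu_x$ is a measure of total variation at most $1+\norm{V}_1$, and $\rho(x,\cdot)$ is analytic
in $\C_+$ with $|\rho(x,k)|\leq C_V/(1+|k|)$. This gives the last assertion.

Since $(k+i)^{-1}=-2i\int_0^\infty e^{-2y}e^{2iky}\d y$, the first term contributes to $B(x,\cdot)$ the
convolution of $\mu_x$ with $-2ie^{-2y}\chi_{\R_+}(y)$. The function $\rho(x,k)/(k+i)$ has norm at most
$C_V$ both in $H^2(\C_+)$ and in $L^1(\R)$. Both contributions are therefore supported in $\R_+$ and
bounded in $L^2$ and in $L^\infty$, uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Theorem A (2)]
Define
$$
W(u)=\int_u^\infty V(x)B(x,x-u)\d x,\qquad F=V+W.
$$
By Lemma \ref{lem:kernel} and Minkowski's inequality,
\begin{equation}\label{eq:W}
|W(t)|+\norm{W}_{L^2(t,\infty)}\leq C_V\int_t^\infty|V(x)|\d x
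\end{equation}
for almost every $t$. In particular $W\in L^2(\R)$. By Lemma \ref{lem:kernel} and \eqref{eq:refl},
$$
\widehat F(k/\pi)=\int_\R e^{-2ikx}V(x)\frac{k}{k+i}\,\psi(x,k)\d x=\frac{2ik^2}{k+i}\,\frac{R(k)}{T(k)}.
$$
So $\widehat F$ is bounded and vanishes outside a set of finite measure. Hence $F\in L^2(\R)$, and
then $V=F-W\in L^2(\R)$.

Let $t_0\in\R$. The set $S_0=\{t>t_0:V(t)\neq0\}$ has finite measure. For $t>t_0$, the right-hand side
of \eqref{eq:W} is at most $C_V|S_0|^{1/2}\norm{V}_{L^2(t,\infty)}$. Thus \eqref{eq:volterra} holds
with $f=F$ and $q=V$, and Proposition \ref{prop:volterra} shows that $V=0$ on $(t_0,\infty)$. As $t_0$
is arbitrary, $V=0$.
\end{proof}

\end{document}
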